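\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ctop}{\mathcal{C}^{\mathrm{top}}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Linear independence of iterated torus knots by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway, Kim and Politarczyk proved that certain large families of iterated torus knots are linearly independent in the topological concordance group.
This paper gives a short proof of their theorem, using signature jumps and one dimension count.
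\end{abstract}

\maketitle

\section{Introduction}

The links of irreducible plane curve singularities are known as \emph{algebraic knots}, and each of them is an iterated torus knot.
Rudolph asked whether they satisfy any linear relation in the concordance group~\cite{Rudolph}.
Conway, Kim and Politarczyk ruled out such relations within large families of iterated torus knots~\cite{CKP}.
Our purpose is to give a simpler proof of their result.

\subsection{Statement of the result}

Write $J_{p,q}$ for the $(p,q)$-cable of a knot $J$, where $p$ is the winding number.
For a sequence $Q=(q_1,\ldots,q_\ell)$, let $T(p,Q)=T(p,q_1;\ldots;p,q_\ell)$ be the knot obtained from the unknot by taking the $(p,q_1)$-cable, then the $(p,q_2)$-cable, and so on.

\begin{theorem}[Conway--Kim--Politarczyk~\cite{CKP}]\label{thm:Main}
Let $p$ be a prime power.
Let $\mathcal{S}_p$ consist of the knots $T(p,q_1;\ldots;p,q_\ell)$, with $\ell\geq 1$ and with the $q_j$ positive and coprime to $p$, such that
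\begin{enumerate}
\item the last parameter $q_\ell$ is prime;
\item $q_\ell$ divides none of $q_1,\ldots,q_{\ell-1}$.
\end{enumerate}
Then $\mathcal{S}_p$ is a linearly independent subset of the topological concordance group $\Ctop$.
\end{theorem}

\subsection{Context and comparison with earlier proofs}

Litherland established the independence of torus knots from the jumps of their Levine--Tristram signatures~\cite{Litherland79}.
For iterated torus knots these do not suffice, because Livingston and Melvin found algebraically slice combinations~\cite{LivingstonMelvin}.
Hedden, Kirk and Livingston obstructed the sliceness of such combinations, for $p=2$, by combining signature jumps and discriminants of Casson--Gordon invariants~\cite{HKL}.

The only proof of Theorem~\ref{thm:Main} that we know of is the one in~\cite{CKP}, which uses the metabelian Blanchfield pairings of~\cite{MillerPowell,BCP}.
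It computes twisted Alexander polynomials of torus knots by Fox calculus, determines the algebraically slice combinations, and decomposes the pairing in several stages.
It then builds characters in three cases, according to the shape of the metaboliser; the hardest case is that of the graph of an isometry.

We keep the framework of~\cite{HKL,CKP}: pass to the $p$-fold cover, work at one prime $r$, and use coprimality to separate the contribution of the companion from that of the pattern.
Our external inputs are the general theorems of Casson--Gordon and Litherland, which play the role that~\cite{MillerPowell,BCP} play in~\cite{CKP}.
No result of~\cite{CKP} is assumed.
The simplification comes from three changes.
\begin{itemize}
\item The computation of twisted polynomials is replaced by the remark that a torus knot group has a centre.
\item The decomposition of the pairing is replaced by one identity, Proposition~\ref{prop:Weight}, in which a character appears only through a non-negative integer.
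\item The case analysis is replaced by one dimension count, which treats all metabolisers alike and does not use their invariance under the deck group.
\end{itemize}
Finding useful vectors in a metaboliser by linear algebra is a standard device; see for instance~\cite{Tamulis}.
Extremal summands are also singled out, in other ways, in~\cite[Section~5]{CKP} and~\cite[Section~4]{Livingston}.

\subsection{Strategy and ingredients of the proof}

Consider the Livingston--Melvin combination
\[
T(p,q;p,r)\,\#-T(p,r)\,\#-T(p,q;p,r')\,\#\,T(p,r'),
\]
where $q>1$, the primes $r,r'$ are distinct, and the four knots lie in $\mathcal{S}_p$.
The $r$-primary homology of its $p$-fold branched cover is a sum $V_1\oplus V_2$ of two $\F_r$-vector spaces of dimension $p-1$, coming from the first two knots.
If a character of order $r$ is non-trivial on $V_1$, then it moves some of the signature jumps contributed by the companion $T(p,q)$, and nothing compensates for this.
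So if the knot were slice, the $r$-primary part of the Casson--Gordon metaboliser would lie in $V_2$.
It would then equal $V_2$ for dimension reasons, which is absurd because the linking form on $V_2$ is non-singular.

In general we choose a summand whose companion is as simple as possible, and consider the metaboliser elements that vanish on all other summands of the same sign.
The argument above then goes through.

\subsection{Organisation}

Section~\ref{sec:Covers} describes the homology of the branched covers.
Section~\ref{sec:Jumps} studies signature jumps, and Section~\ref{sec:Main} contains the proof of Theorem~\ref{thm:Main}.

\subsection*{Conventions}

The prime power $p\geq2$ is fixed, and slice means topologically slice.
We write $\Sigma_p(K)$ for the $p$-fold branched cover of $K$ and $\lambda$ for its linking form, which is non-singular.
A \emph{metaboliser} is a subgroup $G=G^\perp$ of $H_1(\Sigma_p(K))$; it satisfies $|G|^2=|H_1(\Sigma_p(K))|$.
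We set $\xi_n=e^{2\pi\sqrt{-1}/n}$, and $C_n$ is the group of $n$-th roots of unity.
The trivial character is denoted by $\theta$.

\section{Branched covers of cables}\label{sec:Covers}

This section records the one homological fact that we need; a finer description is given in~\cite[Section~2]{CKP}.
Let $r$ be a prime that does not divide $p$, and place $T=T(p,r)$ on the Heegaard torus of $S^3$.
The cores $c$ and $\eta$ of the two solid tori link $T$ respectively $r$ and $p$ times, and by~\cite[Example~1.24]{Hatcher},
\[
\pi_1(S^3\setminus T)=\langle c,\eta\mid c^p=\eta^r\rangle .
\]
In particular $\eta^r$ is central.
The curve $\eta$ has $p$ lifts to $\Sigma_p(T)$, whose homology classes we call $x_1,\ldots,x_p$.

The cable $J_{p,r}$ arises from $T$ by replacing a neighbourhood of $\eta$ with the exterior of $J$.
Hence $\Sigma_p(J_{p,r})$ arises from $\Sigma_p(T)$ by making this replacement along each lift of $\eta$.
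A knot exterior is a homology solid torus, so the Mayer--Vietoris sequence identifies $H_1(\Sigma_p(J_{p,r}))$ with $H_1(\Sigma_p(T))$; see also~\cite[Lemma~4]{Litherland84}.
We use this identification throughout.

\begin{lemma}\label{lem:Homology}
The group $H_1(\Sigma_p(J_{p,r}))$ is an $\F_r$-vector space of dimension $p-1$, spanned by $x_1,\ldots,x_p$.
\end{lemma}

\begin{proof}
It is enough to treat $T$.
Killing $\eta$ in the knot group leaves $\langle c\mid c^p\rangle$.
So the fundamental group of the $p$-fold cyclic cover of $S^3\setminus T$ is generated by the conjugates of $\eta$, and the $x_u$ generate $H_1(\Sigma_p(T))$.
Since $\eta^r$ is central, $rx_1=\cdots=rx_p$.
Also $x_1+\cdots+x_p=0$, because the lifts of $\eta$ bound the preimage of a disc.
Therefore $pr$ annihilates $H_1(\Sigma_p(T))$.

Finally, recall that
\begin{equation}\label{eq:Alexander}
\Delta_{T(p,q)}(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}.
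\end{equation}
For $\zeta\in C_p\setminus\{1\}$ this gives $\Delta_T(\zeta)=r(\zeta-1)/(\zeta^r-1)$.
The order of $H_1(\Sigma_p(T))$ is the product of the absolute values of these numbers~\cite[Corollary~9.8]{Lickorish}, namely $r^{p-1}$.
This is coprime to $p$, so $r$ annihilates the group.
\end{proof}

Define the \emph{weight} of a character $\chi\colon H_1(\Sigma_p(J_{p,r}))\to C_r$ by
\[
\wt(\chi)=\#\{u\mid \chi(x_u)\neq1\}.
\]
By Lemma~\ref{lem:Homology}, $\wt(\chi)=0$ if and only if $\chi=\theta$.

\section{Signature jumps of iterated torus knots}\label{sec:Jumps}

Subsection~\ref{sub:LT} deals with Levine--Tristram signatures, and Subsection~\ref{sub:CG} states the results that we quote from Casson--Gordon theory.
In Subsection~\ref{sub:Weight} we find how the twisted jumps of a knot in $\mathcal{S}_p$ depend on the character.

\subsection{Levine--Tristram signatures}\label{sub:LT}

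Let $\delta_J(\omega)$ be the jump at $\omega\in S^1$ of the Levine--Tristram signature function of $J$.
The assignment $J\mapsto\delta_J$ is a homomorphism on $\Ctop$.
The function $\delta_J$ vanishes away from the roots of $\Delta_J$, and it is non-zero at a simple root, where the determinant of the Hermitian matrix defining the signature changes sign.
Litherland's cabling formula~\cite[Theorem~2]{Litherland79} gives
\begin{equation}\label{eq:Cabling}
\delta_{J_{p,q}}(\omega)=\delta_{T(p,q)}(\omega)+\delta_J(\omega^p).
\end{equation}

Consider the integers $n=p^sq$, where $s\geq1$ and $q>1$ is coprime to $p$.
Such an $n$ determines $s$ and $q$, so we may define
\[
f_n(\omega)=\delta_{T(p,q)}\big(\omega^{p^{s-1}}\big).
\]
For a sequence $Q=(q_1,\ldots,q_\ell)$ of positive integers coprime to $p$, possibly empty, set
\[
N(Q)=\{\,p^{\ell+1-j}q_j\mid 1\leq j\leq \ell,\ q_j>1\,\}.
\]
The second part of the next lemma is a variant of~\cite[Lemma~1]{Litherland79}.

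\begin{lemma}\label{lem:Classical}
The following assertions hold.
\begin{enumerate}
\item The function $f_n$ vanishes outside $C_n\setminus\{1\}$.
\item The functions $f_n$ are linearly independent.
\item $\delta_{T(p,Q)}=\sum_{n\in N(Q)}f_n$.
\item The set $N(Q)$ determines the knot $T(p,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:Alexander}, the roots of $\Delta_{T(p,q)}$ lie in $C_{pq}\setminus\{1\}$, and $\xi_{pq}$ is a simple root when $q>1$.
This proves (1) and shows that $f_n(\xi_n)\neq0$.
Given a non-trivial combination of these functions, let $n$ be the largest index that occurs.
Only $f_n$ is non-zero at $\xi_n$, which proves~(2).
Assertion (3) follows by iterating~\eqref{eq:Cabling}, since $T(p,1)$ is the unknot.
Lastly, $N(Q)$ records the entries of $Q$ that exceed $1$, together with their distances from the end of $Q$.
It thus determines $Q$ up to initial entries equal to $1$, and these do not affect the knot.
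\end{proof}

\subsection{Casson--Gordon invariants}\label{sub:CG}

Let $r$ be a prime and let $\chi\colon H_1(\Sigma_p(K))\to C_r$ be a character.
Let $M$ be the $p$-fold cyclic cover of the $0$-surgery on $K$.
There is a natural map $H_1(M)\to H_1(\Sigma_p(K))$, and a map $\phi\colon H_1(M)\to\Z$ given by projecting, taking the linking number with $K$ and dividing by $p$.
Together they define
\[
\rho\colon\pi_1(M)\to C_r\times\langle t\rangle\subset\C(t)^\times,\qquad \rho(g)=\chi(g)\,t^{\phi(g)}.
\]
For some $d\geq1$, the union of $d$ copies of $M$ bounds a compact oriented $4$-manifold $X$ over which $\rho$ extends.
The \emph{Casson--Gordon invariant} is
\[
\tau(K,\chi)=\tfrac1d\big(I(X,\rho)-I(X)\big)\in W(\C(t))\otimes\Q .
\]
Here $W(\C(t))$ is the Witt group of Hermitian forms for the involution $h(t)\mapsto\bar h(t^{-1})$, and $I(X,\rho)$ and $I(X)$ are the classes of the twisted and ordinary intersection forms of $X$.

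If a Hermitian matrix $B(t)$ represents a Witt class, then the signature of $B(\omega)$ is defined and locally constant for $\omega$ outside a finite subset of $S^1$.
Its jump at a given point defines a homomorphism $W(\C(t))\otimes\Q\to\Q$; see~\cite[Section~5]{HKL}.
We write $\delta_{K,\chi}(\omega)$ for the jump of $\tau(K,\chi)$ at $\omega$.
The three results that we quote are the following.

\begin{theorem}[Casson--Gordon, Gilmer, Litherland]\label{thm:CG}
Let $r$ be a prime. All characters below take values in $C_r$ and are allowed to be trivial.
\begin{enumerate}
\item If $K$ is slice, then $H_1(\Sigma_p(K))$ has a metaboliser $G$ such that $\tau(K,\chi)=0$ whenever $\chi$ is trivial on $G$.
\item $\tau(K\#K',\chi\oplus\chi')=\tau(K,\chi)+\tau(K',\chi')$ and $\tau(-K,\chi)=-\tau(K,\chi)$.
\item Suppose that $r\nmid p$, and let $\alpha_J(t)$ be the Witt class whose signature function is the Levine--Tristram signature of $J$, as in~\cite{Litherland84}. Then
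\[
\tau(J_{p,r},\chi)=\tau(T(p,r),\chi)+\sum_{u=1}^p\alpha_J\big(\chi(x_u)\,t\big).
\]
\end{enumerate}
\end{theorem}

The first item is~\cite[Theorem~2]{CassonGordon}, which holds for locally flat discs by~\cite{FreedmanQuinn}.
Additivity is proved in~\cite{Gilmer} and~\cite[Corollary~1]{Litherland84}, and the formula for $-K$ follows by reversing the orientation of $X$.
The third item is the satellite formula~\cite[Theorem~2 and Corollary~2]{Litherland84} for a pattern whose winding number equals the degree of the cover.

\subsection{The dependence on the character}\label{sub:Weight}

We first locate the twisted jumps of torus knots.
Their values will not matter.
This step takes the place of~\cite[Section~3]{CKP}; for explicit computations of the associated pairings, see~\cite{Yanagida}.

\begin{lemma}\label{lem:Torus}
Let $r\nmid p$ be a prime and let $\chi\colon H_1(\Sigma_p(T(p,r)))\to C_r$ be a character.
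If $\omega^r\neq1$, then $\delta_{T(p,r),\chi}(\omega)=0$.
\end{lemma}

\begin{proof}
Let $M$, $\rho$ and $X$ be as above, for $K=T(p,r)$.
Let $R\subset\C(t)$ be the ring of rational functions with no pole at $\omega$.
It is a PID which is preserved by the involution, and $\rho$ takes values in $R^\times$.

As $T(p,r)$ is fibred of positive genus, $M$ is an aspherical surface bundle.
The element $\eta^r$ is central in $\pi_1(M)$, and $\rho(\eta^r)=(\chi(\eta)t)^r=t^r$.
Central elements act as the identity on group homology with any coefficients~\cite[Proposition~III.8.1]{Brown}, so $t^r-1$ annihilates $H_*(M;R)$.
But $t^r-1$ is a unit of $R$, and therefore $H_*(M;R)=0$.

It follows that $H_2(X;R)\to H_2(X,\partial X;R)$ is an isomorphism.
By duality and universal coefficients, the intersection form on $H_2(X;R)/\text{torsion}$ has a matrix $B(t)$ that is invertible over $R$.
This matrix represents $I(X,\rho)$.
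It is continuous and non-singular near $\omega$, so its signature does not jump there.
The class $I(X)$ is represented by a constant matrix and has no jumps at all.
\end{proof}

The next proposition is where we use condition (2) of Theorem~\ref{thm:Main}.

\begin{proposition}\label{prop:Weight}
Let $r\nmid p$ be a prime, let $J=T(p,Q)$ where the entries of $Q$ are positive and coprime to $pr$, and let $\chi\colon H_1(\Sigma_p(J_{p,r}))\to C_r$ be a character.
Let $\Omega_r$ be the set of roots of unity $\omega\neq1$ of order coprime to $r$.
Then $\delta_J$ vanishes outside $\Omega_r$, and
\[
\delta_{J_{p,r},\theta}(\omega)-\delta_{J_{p,r},\chi}(\omega)=\wt(\chi)\,\delta_J(\omega)
\qquad\text{for all }\omega\in\Omega_r .
\]
\end{proposition}

\begin{proof}
Every $n\in N(Q)$ is coprime to $r$, so the first assertion follows from parts (1) and~(3) of Lemma~\ref{lem:Classical}.
Let $\omega\in\Omega_r$.
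Then $\omega^r\neq1$, so Theorem~\ref{thm:CG}(3) and Lemma~\ref{lem:Torus} give
\[
\delta_{J_{p,r},\chi}(\omega)=\sum_{u=1}^p\delta_J\big(\chi(x_u)\,\omega\big).
\]
If $\chi(x_u)\neq1$, then the order of $\chi(x_u)\omega$ is divisible by $r$, and the $u$-th term vanishes.
The sum is therefore $(p-\wt(\chi))\,\delta_J(\omega)$.
For $\theta$ it is $p\,\delta_J(\omega)$, and we subtract.
\end{proof}

\section{Linear combinations of iterated torus knots}\label{sec:Main}

We now prove Theorem~\ref{thm:Main}.
Suppose, for a contradiction, that
\[
K=\varepsilon_1K_1\,\#\cdots\#\,\varepsilon_aK_a
\]
is slice, where $a\geq1$, $\varepsilon_i=\pm1$ and $K_i\in\mathcal{S}_p$.
Repetitions are allowed, but no knot occurs with both signs.
Write $K_i=(J_i)_{p,r_i}$, where $r_i$ is the last parameter of $K_i$ and $J_i=T(p,Q_i)$ is given by the preceding ones.
Set $N_i=N(Q_i)$ and $r=r_1$, and let
\[
I_\pm=\{\,i\mid r_i=r,\ \varepsilon_i=\pm1\,\},\qquad I=I_+\cup I_- .
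\]

\subsection{The metaboliser}

By Lemma~\ref{lem:Classical}(3), the function $f_{pr}$ occurs in $\delta_{K_i}$ exactly when $r_i=r$.
Since $\delta_K=0$, Lemma~\ref{lem:Classical}(2) shows that $I_+$ and $I_-$ have the same number $m\geq1$ of elements.

The group $H_1(\Sigma_p(K))$ is the orthogonal sum of the groups $V_i=H_1(\Sigma_p(\varepsilon_iK_i))$.
By Lemma~\ref{lem:Homology}, its $r$-primary part is the $\F_r$-vector space $V=\bigoplus_{i\in I}V_i$, of dimension $2m(p-1)$.
Let $G$ be the metaboliser given by Theorem~\ref{thm:CG}(1), and let $L=G\cap V$ be its $r$-primary part.
Then $|L|^2=|V|$, so
\begin{equation}\label{eq:Dimension}
\dim L=m(p-1).
\end{equation}
We write $v_i\in V_i$ for the components of a vector $v\in V$.

\begin{claim}\label{claim:Balance}
For each $v\in L$ there are integers $w_i\geq0$, for $i\in I$, such that $w_i=0$ exactly when $v_i=0$, and such that for every $n$,
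\begin{equation}\label{eq:Balance}
\sum_{i\in I_+,\ n\in N_i}w_i\;=\sum_{i\in I_-,\ n\in N_i}w_i .
\end{equation}
\end{claim}

\begin{proof}
The character $\chi=\exp\big(2\pi\sqrt{-1}\,\lambda(v,-)\big)$ takes values in $C_r$ and is trivial on $G$.
Its restriction $\chi_i$ to $V_i$ is trivial for $i\notin I$.
For $i\in I$, put $w_i=\wt(\chi_i)$.
Since $\lambda$ is non-singular on $V_i$, we have $w_i=0$ exactly when $v_i=0$.

Both $\tau(K,\theta)$ and $\tau(K,\chi)$ vanish.
By Theorem~\ref{thm:CG}(2) and Proposition~\ref{prop:Weight}, every $\omega\in\Omega_r$ satisfies
\[
0=\delta_{K,\theta}(\omega)-\delta_{K,\chi}(\omega)=\sum_{i\in I}\varepsilon_iw_i\,\delta_{J_i}(\omega).
\]
Each $\delta_{J_i}$ with $i\in I$ vanishes outside $\Omega_r$, so $\sum_{i\in I}\varepsilon_iw_i\,\delta_{J_i}$ is the zero function.
By Lemma~\ref{lem:Classical}, the coefficient of $f_n$ in this sum is zero, and this is~\eqref{eq:Balance}.
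\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose $k\in I$ for which $N_k$ has as few elements as possible.
Since~\eqref{eq:Balance} is symmetric in $I_+$ and $I_-$, we may assume that $k\in I_-$.
Consider the subspace
\[
L'=\{\,v\in L\mid v_j=0\text{ for all }j\in I_-\setminus\{k\}\,\}.
\]
It is cut out of $L$ by $(m-1)(p-1)$ linear equations, so $\dim L'\geq p-1$ by~\eqref{eq:Dimension}.

Let $v\in L'$ and $i\in I_+$.
If $N_i$ were contained in $N_k$, then minimality would give $N_i=N_k$.
By Lemma~\ref{lem:Classical}(4) we would have $J_i=J_k$, and the knot $K_i=K_k$ would occur with both signs.
Hence there is some $n\in N_i\setminus N_k$.
For this $n$ the right-hand side of~\eqref{eq:Balance} is zero, because $n\notin N_k$ and $w_j=0$ for all other $j\in I_-$.
The left-hand side is a sum of non-negative terms, one of which is $w_i$.
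So $w_i=0$, that is, $v_i=0$.

We have shown that $L'\subset V_k$.
As $\dim V_k=p-1\leq\dim L'$, it follows that $V_k=L'\subset G$.
Thus $\lambda$ vanishes identically on the non-zero group $V_k$, on which it is non-singular.
This contradiction proves the theorem.
\end{proof}

\end{document}
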